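\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\SD}{\mathcal{S}_d(E,E_*)}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}

\begin{document}

\title{A Tracial von Neumann Inequality on the Polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{von Neumann's inequality, And\^o's theorem, Agler decomposition, Schur class, polydisk, finite von Neumann algebra, Gramian}
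\subjclass[2020]{Primary 47A13; Secondary 47A20, 47A57, 46L52}

\begin{abstract}
And\^o's theorem and the Agler decomposition of Schur functions are confined to two variables, and for three commuting contractions von Neumann's inequality fails even up to a constant. We show that the inequality is restored, in any number of variables, when size is measured by a finite trace. If $T$ is a $d$-tuple of commuting contractions in a finite von Neumann algebra and $q<\infty$, then the $L^q$ norm of a polynomial in $T$ is at most a constant times its supremum norm on the polydisk, and the constant depends only on $d$ and $q$. For strict contractions more is true: after compression to a single projection of trace close to one, the tuple has a commuting unitary dilation up to a constant. As applications, we obtain Agler decompositions of arbitrary Schur functions on finite sets and an $H^\infty$ functional calculus for completely non-unitary tuples.
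\end{abstract}

\maketitle

\section{Introduction}

Given separable Hilbert spaces $E$ and $E_*$, write $\SD$ for the \emph{Schur class} of holomorphic functions on $\D^d$ whose values are contractions from $E$ to $E_*$. Much of what is known about this class comes from applying its members to operators. If $T=(T_1,\dots,T_d)$ is a commuting tuple of \emph{strict} contractions, meaning that each $\|T_j\|<1$, then
\[
\Phi(T):=\sum_{\beta\in\mathbb{Z}_+^d}\widehat{\Phi}(\beta)\otimes T^\beta
\]
converges in norm for every $\Phi\in\SD$. The size of these operators governs the structure of $\Phi$.

\begin{thm}[Agler \cite{ag90}]\label{thm:agler}
For $\Phi\in\SD$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\|\Phi(T)\|\le 1$ for every commuting tuple $T$ of strict contractions.
\item[$(ii)$] $\Phi$ has an \emph{Agler decomposition}: there are positive kernels $K_1,\dots,K_d$ on $\D^d$ with
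\[
I-\Phi(z)\Phi(w)^*=\sum_{j=1}^d(1-z_j\bar w_j)K_j(z,w).
\]
\item[$(iii)$] $\Phi$ has a transfer function realization with a contractive colligation.
\end{itemize}
\end{thm}

When $d\le2$, condition $(i)$ always holds, by von Neumann's inequality and And\^o's dilation theorem \cite{and63}. The resulting decompositions have a detailed geometry, which was developed by Ball--Sadosky--Vinnikov \cite{bsv05} and Bickel--Knese \cite{bk}.

For $d\ge3$ the theory breaks down. Parrott \cite{par70} found commuting triples with no unitary dilation, and Varopoulos \cite{var74} and Crabb--Davie \cite{cd75} found triples that violate $(i)$. For fifty years it was unknown whether $(i)$ holds with a constant depending on $d$; see \cite{dix76,har25,hw26}. The recent preprint \cite{triples} shows that it does not, already for $d=3$.

The positive results that we know of restrict either the tuple or the function. There is an inequality for tuples satisfying extra positivity conditions \cite{gkvw09}, for classical weighted shifts \cite{har17}, and for $3\times3$ matrices \cite{kn16}. Closest to this paper is the theorem of Hartz \cite{har25}, which gives the inequality for polynomials of degree $m$ with a constant of order $(\log m)^{d-2}$.

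Our goal is to show that, for tuples of matrices of any size, the failure of von Neumann's inequality occupies only a small proportion of the space, however high the degree. The natural setting for such a statement is a finite von Neumann algebra.

\begin{rem}\label{rem:finite}
Throughout, $\M$ is a von Neumann algebra on a Hilbert space $\mcH$, and $\tau$ is a faithful normal tracial state on $\M$. For $X\in\M$ and $1\le q<\infty$, set
\[
\|X\|_q:=\tau(|X|^q)^{1/q},\qquad |X|:=(X^*X)^{1/2}.
\]
The completion of $\M$ in this norm is $L^q(\M)$. The operator norm is written $\|X\|$. The basic example is the algebra of $n\times n$ matrices with the normalized trace, where $\|X\|_q$ is the $q$-th power mean of the singular values. Our constants never depend on $\M$, so in this example they do not depend on $n$. We use H\"older's inequality and complex interpolation for these norms, as presented in \cite{fk86,px03}.
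\end{rem}

We can now state the main result. Here $\|f\|_\infty$ is the supremum of $|f|$ on $\D^d$.

\begin{theorem*}[\ref{thm:tracial}]
Let $d\ge3$, let $T_1,\dots,T_d\in\M$ be commuting contractions, and let $1\le q<\infty$. Then every polynomial $f$ satisfies
\[
\|f(T)\|_q\le 2\big(250(d-2)q\big)^{d-2}\|f\|_\infty .
\]
\end{theorem*}

We are not aware of an earlier bound of this kind, even for $d=3$ and $q=2$. The restriction $q<\infty$ is necessary. Indeed, von Neumann's inequality for polynomials can be tested on matrices \cite{dru83}, so by \cite{triples} the best constant tends to infinity with $q$.

The inequality comes from a change of inner product that depends on $T$ but not on the function. For an integer $N\ge2$, put
\[
K_{d,N}:=\big(125(d-2)N\big)^{d-2}.
\]
Operators on $\mcH$ are identified with their ampliations.

\begin{theorem*}[\ref{thm:similarity}]
Let $d\ge3$ and $N\ge2$, and let $T_1,\dots,T_d\in\M$ be commuting strict contractions. There is an invertible $R\in\M$ such that
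\[
\tau(|R|^{2N})\le3,\qquad \tau(|R^{-1}|^{2N})\le3,
\]
and $\|R\,\Phi(T)R^{-1}\|\le K_{d,N}$ for every $\Phi\in\SD$.
\end{theorem*}

Discarding the part of the space where $R$ or $R^{-1}$ is large, we obtain a version of And\^o's theorem in any number of variables.

\begin{theorem*}[\ref{thm:corner}]
Under the same hypotheses, there is a projection $P\in\M$ with $\tau(1-P)\le6\cdot4^{-N}$ such that
\[
\|P\,\Phi(T)P\|\le4K_{d,N}\qquad\text{for every }\Phi\in\SD.
\]
Moreover, there are commuting unitaries $U_1,\dots,U_d$ on a Hilbert space $\mathcal K$ and operators $J_1,J_2:\mcH\to\mathcal K$ with $\|J_1\|\|J_2\|\le4K_{d,N}$ such that $PT^\beta P=J_1^*U^\beta J_2$ for all $\beta\in\mathbb{Z}_+^d$.
\end{theorem*}

Several ingredients of the proof are borrowed. We follow Hartz \cite{har25} in letting And\^o's theorem absorb two variables and treating each remaining variable with commuting operator coefficients. The dyadic estimates in Section \ref{sect:gramians} are weighted versions of estimates of Peller \cite{pel82} and Hartz. Using a Gramian as a new inner product goes back to Rota \cite{rot60}, and balancing the observability and controllability Gramians is standard in systems theory \cite{moo81}.

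The new step is to use Gramians of small fractional order and to compare them by means of the trace. Each of the two Gramians gives a bounded functional calculus, but can be arbitrarily far from the original inner product. Their quotient, however, is a compression of a weighted Hankel matrix, and the Hankel structure bounds its moments. The geometric mean of one Gramian with the inverse of the other therefore keeps the calculus and stays close to the original inner product.

The paper is organized as follows. Section \ref{sect:gramians} introduces the Gramians of a single contraction, and Section \ref{sect:balance} balances them. Section \ref{sect:several} iterates this construction, proves the three theorems above, and examines the constants. In Section \ref{sect:applications} we return to Agler decompositions and construct the functional calculus. The facts we need about geometric means are collected in an appendix.

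\section*{List of Symbols}

\begin{tabular}{ll}
$\M,\ \tau$ & finite von Neumann algebra and its trace\\
$K_{d,N}$ & the constant $(125(d-2)N)^{d-2}$\\
$L,\ L_*$ & Gramians of order $1/p$ of $S$ and $S^*$\\
$D,\ D_*$ & $(1-S^*S)^{1/2}$ and $(1-SS^*)^{1/2}$\\
$\Gamma,\ Z(\zeta)$ & Hankel matrix of $S$ and its weighted versions\\
$A\#B$ & geometric mean of positive invertible operators\\
$W$ & the balanced metric $L\#L_*^{-1}$
\end{tabular}

\tableofcontents

\section{Gramians of Fractional Order}\label{sect:gramians}

No trace is needed in this section. We fix a strict contraction $S$ on a Hilbert space.

\subsection{Polynomials with Commuting Coefficients}

\begin{defn}
An \emph{$S$-polynomial} is a polynomial $F(\lambda)=\sum_iF_i\lambda^i$ whose coefficients are bounded operators commuting with $S$. We write
\[
F(S):=\sum_iF_iS^i,\qquad \|F\|_\infty:=\sup_{\lambda\in\T}\|F(\lambda)\|.
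\]
\end{defn}

The coefficients need not commute with $S^*$, so von Neumann's inequality does not apply to $F(S)$. The following substitute does.

\begin{lem}\label{lem:window}
Let $G$ be an $S$-polynomial of degree at most $m$. For each integer $M\ge0$ and each vector $x$,
\[
\|S^{2M}G(S)x\|\le\Big(1+\frac{m}{M+1}\Big)^{1/2}\|G\|_\infty\|S^Mx\|.
\]
\end{lem}

\begin{proof}
Let $v_n=S^nx$ for $M\le n\le2M+m$, and let $v_n=0$ for all other $n\in\mathbb Z$. Since the coefficients commute with $S$,
\[
S^nG(S)x=\sum_iG_iv_{n+i}\qquad\text{for }M\le n\le2M.
\]
The Fourier transform turns the map $(v_n)\mapsto(\sum_iG_iv_{n+i})$ on square summable sequences into multiplication by $G(\bar\lambda)$. Hence
\[
\sum_{n=M}^{2M}\|S^nG(S)x\|^2\le\|G\|_\infty^2\sum_{n=M}^{2M+m}\|S^nx\|^2 .
\]
As $S$ is a contraction, the left side is at least $(M+1)\|S^{2M}G(S)x\|^2$, and the sum on the right is at most $(M+m+1)\|S^Mx\|^2$.
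\end{proof}

We apply this at the dyadic times
\[
n_0:=0,\qquad n_k:=2^{k-1}\quad(k\ge1).
\]
Recall that for $M\ge1$ the de la Vall\'ee Poussin kernel of order $M$ has $L^1(\T)$ norm at most $3$. Its Fourier coefficients equal $1$ for $|i|\le M$ and vanish for $|i|\ge2M$.

\begin{lem}\label{lem:dyadic}
Let $F$ be an $S$-polynomial with $\|F\|_\infty\le1$. Fix a vector $x$, and set
\[
a_k:=\|S^{n_k}x\|,\qquad b_k:=\|S^{n_k}F(S)x\|,\qquad t_k:=\sum_{i\ge k}a_i .
\]
Then $b_0\le23t_0$, and $b_k\le23t_{k-1}$ for $k\ge1$.
\end{lem}

\begin{proof}
For $k\ge1$, let $F^{(k)}$ be the convolution of $F$ with the de la Vall\'ee Poussin kernel of order $2^k$. It is an $S$-polynomial of degree less than $2^{k+1}$ with $\|F^{(k)}\|_\infty\le3$, and it equals $F$ for large $k$. Furthermore,
\[
F^{(k+1)}-F^{(k)}=\lambda^{2^k}G^{(k)},\qquad \deg G^{(k)}<3\cdot2^k,\qquad \|G^{(k)}\|_\infty\le6 .
\]
Lemma \ref{lem:window} with $M=n_k$ gives
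\begin{equation}\label{eqn:block}
\|(F^{(k+1)}-F^{(k)})(S)x\|\le6\sqrt7\,a_k\le16a_k\qquad(k\ge1).
\end{equation}

Let $k\ge2$. Then $n_k=2n_{k-1}$ and $\deg F^{(k-1)}<4n_{k-1}$, so Lemma \ref{lem:window} with $M=n_{k-1}$ yields
\[
\|S^{n_k}F^{(k-1)}(S)x\|\le3\sqrt5\,a_{k-1}\le7a_{k-1}.
\]
Adding \eqref{eqn:block} over all indices at least $k-1$, we get $b_k\le7a_{k-1}+16t_{k-1}\le23t_{k-1}$.

Finally, Lemma \ref{lem:window} with $M=0$ gives $\|F^{(1)}(S)x\|\le6a_0$. Thus $b_1\le b_0\le6a_0+16t_1\le23t_0$.
\end{proof}

\subsection{The Two Gramians}

Fix an integer $p\ge2$, and set
\[
\theta:=2^{1/p},\qquad \varepsilon:=1-\theta^{-1}.
\]
Then $\theta\le\sqrt2$. Also $\varepsilon\ge1/(2p)$, because $s\mapsto1-2^{-s}$ is concave on $[0,1]$.

\begin{defn}\label{defn:gramians}
The \emph{Gramians of order $1/p$} of $S$ are
\[
L:=1+\varepsilon\sum_{k\ge1}\theta^kS^{*n_k}S^{n_k},\qquad
L_*:=1+\varepsilon\sum_{k\ge1}\theta^kS^{n_k}S^{*n_k}.
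\]
\end{defn}

Both series converge in norm, and $L,L_*\ge1$. Replacing $S$ by $S^*$ interchanges $L$ and $L_*$.

\begin{prop}\label{prop:gramians}
\begin{itemize}
\item[$(a)$] If $X$ commutes with $S$, then
\[
X^*LX\le\|X\|^2L,\qquad X^*L_*^{-1}X\le\|X\|^2L_*^{-1}.
\]
\item[$(b)$] If $F$ is an $S$-polynomial with $\|F\|_\infty\le1$, then
\[
F(S)^*LF(S)\le(125p)^2L,\qquad F(S)^*L_*^{-1}F(S)\le(125p)^2L_*^{-1}.
\]
\end{itemize}
\end{prop}

\begin{proof}
The inequalities $X^*L_*^{-1}X\le c^2L_*^{-1}$ and $XL_*X^*\le c^2L_*$ are equivalent, since each says that $\|L_*^{-1/2}XL_*^{1/2}\|\le c$. Moreover, $F(S)^*$ is the value at $S^*$ of the $S^*$-polynomial $\sum_iF_i^*\lambda^i$, which has the same supremum norm as $F$. So the statements about $L_*$ follow from the statements about $L$ applied to $S^*$.

For $(a)$, it suffices to note that $X^*S^{*n}S^nX=S^{*n}X^*XS^n\le\|X\|^2S^{*n}S^n$.

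For $(b)$, use the notation of Lemma \ref{lem:dyadic}, and put $\sigma^2:=\sum_{k\ge0}\theta^ka_k^2$. Then $\varepsilon\sigma^2\le\ip{Lx}{x}$. By the Cauchy--Schwarz inequality,
\[
t_0^2\le\sigma^2\sum_{k\ge0}\theta^{-k}=\frac{\sigma^2}{\varepsilon}.
\]
Since $\theta^{k/2}t_k=\sum_{l\ge0}\theta^{-l/2}\,\theta^{(k+l)/2}a_{k+l}$, Minkowski's inequality gives
\[
\Big(\sum_{k\ge0}\theta^kt_k^2\Big)^{1/2}\le\frac{\sigma}{1-\theta^{-1/2}}\le\frac{2\sigma}{\varepsilon}.
\]
Combining these bounds with Lemma \ref{lem:dyadic},
\[
\begin{aligned}
\ip{LF(S)x}{F(S)x}&=b_0^2+\varepsilon\sum_{k\ge1}\theta^kb_k^2
\le23^2\Big(t_0^2+\varepsilon\theta\sum_{k\ge0}\theta^kt_k^2\Big)\\
&\le23^2(1+4\theta)\frac{\sigma^2}{\varepsilon}
\le\frac{7\cdot23^2}{\varepsilon^2}\ip{Lx}{x}.
\end{aligned}
\]
Finally, $23\sqrt7/\varepsilon\le46\sqrt7\,p\le125p$.
\end{proof}

\section{Constructing a Balanced Metric}\label{sect:balance}

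From now on, $S$ is a strict contraction in $\M$. Its Gramians then belong to $\M$ as well.

\subsection{Comparison of $L$ and $L_*$}

The following example shows what to expect.

\begin{ex}
Suppose $S$ is close to the nilpotent shift on $\C^n$, so that it sends each basis vector to the next. On the $i$-th basis vector, $L$ is comparable to $(n+1-i)^{1/p}$ and $L_*$ is comparable to $i^{1/p}$. Both are typically large. However, $LL_*^{-1}$ is far from $1$ only when $i$ is near an end of the chain, and the average of $((n+1-i)/i)^{1/2}$ over $i$ is bounded independently of $n$.
\end{ex}

For a general $S$ there are no chains, and $L$ need not commute with $L_*$. The same bound nevertheless holds.

\begin{prop}\label{prop:compare}
$\|L^{1/2}L_*^{-1/2}\|_p^p\le\sqrt8$.
\end{prop}

\begin{proof}
We work in the semifinite algebra $\mathcal L(\ell^2(\mathbb Z_+))\,\overline\otimes\,\M$ with the trace $\operatorname{Tr}\otimes\,\tau$. We identify $\M$ with the upper left corner, and columns over $\M$ with matrices supported in the first column.

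Let $D=(1-S^*S)^{1/2}$ and $D_*=(1-SS^*)^{1/2}$. By telescoping,
\begin{equation}\label{eqn:telescope}
\sum_{j\ge n}S^{*j}D^2S^j=S^{*n}S^n ,
\end{equation}
and similarly for $S^*$. In particular, the columns
\[
V:=(DS^j)_{j\ge0},\qquad V_*:=(D_*S^{*i})_{i\ge0}
\]
satisfy $V^*V=V_*^*V_*=1$. The product
\[
\Gamma:=VV_*^*=\big(DS^{i+j}D_*\big)_{j,i\ge0}
\]
is therefore a contraction with $\|\Gamma\|_2^2=\tau(1)=1$. It is also a Hankel matrix. Writing $c_n:=\|DS^nD_*\|_2^2$, we conclude that
\begin{equation}\label{eqn:mass}
\sum_{n\ge0}(n+1)c_n=1 .
\end{equation}

Let $\ell_j:=2^k$, where $k$ is the largest index with $n_k\le j$, and let $\Lambda$ be the diagonal matrix with entries $\ell_j$. Then $j+1\le\ell_j\le2(j+1)$. Since $\varepsilon\theta^k=\theta^k-\theta^{k-1}$, we have
\[
\ell_j^{1/p}=1+\varepsilon\sum_{k\ge1,\ n_k\le j}\theta^k .
\]
Together with \eqref{eqn:telescope}, this shows that
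\begin{equation}\label{eqn:LV}
L=V^*\Lambda^{1/p}V,\qquad L_*=V_*^*\Lambda^{1/p}V_* .
\end{equation}

Now consider the weighted Hankel matrices
\[
Z(\zeta):=\Lambda^\zeta\,\Gamma\,\Lambda^{-\zeta}=\big((\ell_j/\ell_i)^\zeta DS^{i+j}D_*\big)_{j,i\ge0}.
\]
The entries decay exponentially because $\|S\|<1$. Hence $Z$ is holomorphic and bounded on the strip $0\le\operatorname{Re}\zeta\le1/4$, as a function with values in $L^1\cap L^\infty$. On the line $\operatorname{Re}\zeta=0$ we have $\|Z(\zeta)\|\le1$. On the line $\operatorname{Re}\zeta=1/4$, we use \eqref{eqn:mass} to get
\[
\begin{aligned}
\|Z(\zeta)\|_2^2&=\sum_{i,j\ge0}(\ell_j/\ell_i)^{1/2}c_{i+j}
\le\sqrt2\sum_{n\ge0}c_n\sqrt{n+1}\,\sum_{i=0}^n\frac1{\sqrt{i+1}}\\
&\le2\sqrt2\sum_{n\ge0}(n+1)c_n=\sqrt8 .
\end{aligned}
\]
Complex interpolation between $L^\infty$ and $L^2$, with parameter $2/p$, now yields
\begin{equation}\label{eqn:Zp}
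\big\|Z\big(\tfrac1{2p}\big)\big\|_p^p\le\sqrt8 .
\end{equation}

By \eqref{eqn:LV}, there are isometric columns $Q$ and $Q_*$ with
\[
\Lambda^{1/(2p)}V=QL^{1/2},\qquad \Lambda^{1/(2p)}V_*=Q_*L_*^{1/2}.
\]
The first identity gives $L^{1/2}=Q^*\Lambda^{1/(2p)}V$. Multiplying the second on the left by $(\Lambda^{-1/(2p)}V_*)^*$ gives $L_*^{-1/2}=(\Lambda^{-1/(2p)}V_*)^*Q_*$. Therefore
\[
L^{1/2}L_*^{-1/2}=Q^*Z\big(\tfrac1{2p}\big)Q_* ,
\]
and the result follows from \eqref{eqn:Zp}.
\end{proof}

\subsection{The Geometric Mean}

\begin{defn}
The \emph{balanced metric of order $1/p$} of $S$ is the geometric mean $W:=L\#L_*^{-1}$. By Lemma \ref{lem:mean}, it is the unique positive solution of
\begin{equation}\label{eqn:riccati}
WL_*W=L .
\end{equation}
\end{defn}

\begin{thm}\label{thm:balanced}
Let $S\in\M$ be a strict contraction and let $p\ge2$ be an integer. The balanced metric $W$ is a positive invertible element of $\M$ with the following properties:
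\begin{itemize}
\item[$(i)$] $\tau(W^p)\le3$ and $\tau(W^{-p})\le3$.
\item[$(ii)$] $\|W^{1/2}XW^{-1/2}\|\le\|X\|$ for every square matrix $X$ over $\M$ that commutes with $S$.
\item[$(iii)$] $\|W^{1/2}F(S)W^{-1/2}\|\le125p\,\|F\|_\infty$ for every $S$-polynomial $F$ whose coefficients are square matrices over $\M$.
\end{itemize}
\end{thm}

\begin{proof}
Gramians and geometric means commute with ampliation. So $(ii)$ and $(iii)$ follow from Proposition \ref{prop:gramians} and Lemma \ref{lem:mean}$(b)$.

For $(i)$, set $u:=L_*^{1/2}WL^{-1/2}$. It is invertible, and $u^*u=1$ by \eqref{eqn:riccati}, so it is unitary. Since
\[
L^{1/2}WL^{-1/2}=L^{1/2}L_*^{-1/2}u,
\]
the trace property, H\"older's inequality and Proposition \ref{prop:compare} give
\[
\tau(W^p)=\tau\big((L^{1/2}L_*^{-1/2}u)^p\big)\le\|L^{1/2}L_*^{-1/2}\|_p^p\le\sqrt8<3 .
\]
By \eqref{eqn:riccati} we also have $W^{-1}LW^{-1}=L_*$. Thus $W^{-1}$ is the balanced metric of $S^*$, and it obeys the same bound.
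\end{proof}

Property $(ii)$ is what permits iteration: balancing one member of a commuting tuple leaves all of the members contractive.

\section{Commuting Tuples}\label{sect:several}

\subsection{The Similarity}

Let $S=(S_1,\dots,S_r)$ be a commuting tuple of contractions in $\M$. An $S$-polynomial now means a polynomial $F$ in $r$ variables whose coefficients are square matrices over $\M$, of a common size, that commute with every $S_j$. We define $F(S)$ by substitution and take $\|F\|_\infty$ over $\T^r$.

\begin{thm}\label{thm:general}
Let $S_1,\dots,S_r\in\M$ be commuting strict contractions, and let $N\ge2$. There is an invertible $R\in\M$ with $\tau(|R|^{2N})\le3$ and $\tau(|R^{-1}|^{2N})\le3$ such that every $S$-polynomial $F$ satisfies
\[
\|RF(S)R^{-1}\|\le(125rN)^r\|F\|_\infty .
\]
\end{thm}

\begin{proof}
Put $p=rN$. We construct invertible operators $R_0,\dots,R_r\in\M$ with two properties:
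\begin{itemize}
\item[(1)] $\|R_jXR_j^{-1}\|\le\|X\|$ for every square matrix $X$ over $\M$ that commutes with $S_1,\dots,S_r$.
\item[(2)] For every $S$-polynomial $F$ and all $\lambda_{j+1},\dots,\lambda_r\in\T$,
\[
\|R_jF(S_1,\dots,S_j,\lambda_{j+1},\dots,\lambda_r)R_j^{-1}\|\le(125p)^j\|F\|_\infty .
\]
\end{itemize}
Start with $R_0=1$, and suppose that $R_{j-1}$ has been found. By (1), the operator $S':=R_{j-1}S_jR_{j-1}^{-1}$ is a strict contraction. Let $W_j$ be its balanced metric of order $1/p$, and set $R_j:=W_j^{1/2}R_{j-1}$.

If $X$ is as in (1), then $R_{j-1}XR_{j-1}^{-1}$ commutes with $S'$. So Theorem \ref{thm:balanced}$(ii)$ gives (1) for $R_j$. Next, fix $\lambda_{j+1},\dots,\lambda_r\in\T$ and consider
\[
G(\lambda):=R_{j-1}F(S_1,\dots,S_{j-1},\lambda,\lambda_{j+1},\dots,\lambda_r)R_{j-1}^{-1}.
\]
This is an $S'$-polynomial with $\|G\|_\infty\le(125p)^{j-1}\|F\|_\infty$. Applying Theorem \ref{thm:balanced}$(iii)$ to $G$ gives (2) for $R_j$.

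Take $R:=R_r=W_r^{1/2}\cdots W_1^{1/2}$. Since $r/(2p)=1/(2N)$, H\"older's inequality shows that
\[
\|R^{\pm1}\|_{2N}\le\prod_{j=1}^r\|W_j^{\pm1/2}\|_{2p}\le3^{r/(2p)}=3^{1/(2N)} . \qedhere
\]
\end{proof}

For ordinary functions on the polydisk, two of the variables come for free.

\begin{thm}\label{thm:similarity}
Let $d\ge3$ and $N\ge2$, and let $T_1,\dots,T_d\in\M$ be commuting strict contractions. There is an invertible $R\in\M$ such that
\[
\tau(|R|^{2N})\le3,\qquad \tau(|R^{-1}|^{2N})\le3,
\]
and $\|R\,\Phi(T)R^{-1}\|\le K_{d,N}$ for every $\Phi\in\SD$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:general} to $S=(T_3,\dots,T_d)$. Suppose first that $\Phi$ is a square matrix valued polynomial. Then $F(\lambda):=\Phi(T_1,T_2,\lambda)$ is an $S$-polynomial with $F(S)=\Phi(T)$. By And\^o's theorem, $T_1$ and $T_2$ have a commuting unitary dilation, and so $\|F\|_\infty\le1$. This proves the estimate for such $\Phi$.

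For general $\Phi$, it is enough to bound the compressions of $\Phi$ to finite dimensional subspaces of $E$ and $E_*$. After adding zero rows or columns, we may assume these are square. Their Fej\'er means are polynomials in the Schur class, and the values of the means at $T$ converge in norm because $\sum_\beta\|T^\beta\|<\infty$.
\end{proof}

\subsection{The Inequality and the Dilation}

\begin{thm}\label{thm:tracial}
Let $d\ge3$, let $T_1,\dots,T_d\in\M$ be commuting contractions, and let $1\le q<\infty$. Then every polynomial $f$ satisfies
\[
\|f(T)\|_q\le 2\big(250(d-2)q\big)^{d-2}\|f\|_\infty .
\]
If the contractions are strict, the same holds for every $f\in H^\infty(\D^d)$.
\end{thm}

\begin{proof}
For a polynomial $f$ we may replace $T$ by $\rho T$ and let $\rho\uparrow1$. So assume the contractions are strict. With $N\ge2$ and $R$ as in Theorem \ref{thm:similarity},
\begin{equation}\label{eqn:moment}
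\|f(T)\|_N\le\|R^{-1}\|_{2N}\,\|Rf(T)R^{-1}\|\,\|R\|_{2N}\le3^{1/N}K_{d,N}\|f\|_\infty .
\end{equation}
Choose $N=\max(2,\lceil q\rceil)$. Then $q\le N\le2q$, and $\|f(T)\|_q\le\|f(T)\|_N$.
\end{proof}

\begin{rem}\textbf{Singular Values.}
Let $f$ be a polynomial with $\|f\|_\infty\le1$. By \eqref{eqn:moment} and Chebyshev's inequality, the spectral projection of $|f(T)|$ for the interval $(2K_{d,N},\infty)$ has trace at most $3\cdot2^{-N}$. For three commuting contractive matrices, this says that the proportion of singular values of $f(T)$ exceeding $250N$ is at most $3\cdot2^{-N}$.
\end{rem}

\begin{thm}\label{thm:corner}
Let $d\ge3$ and $N\ge2$, and let $T_1,\dots,T_d\in\M$ be commuting strict contractions. There is a projection $P\in\M$ with $\tau(1-P)\le6\cdot4^{-N}$ such that
\[
\|P\,\Phi(T)P\|\le4K_{d,N}\qquad\text{for every }\Phi\in\SD.
\]
Moreover, there are commuting unitaries $U_1,\dots,U_d$ on a Hilbert space $\mathcal K$ and operators $J_1,J_2:\mcH\to\mathcal K$ with $\|J_1\|\|J_2\|\le4K_{d,N}$ such that $PT^\beta P=J_1^*U^\beta J_2$ for all $\beta\in\mathbb{Z}_+^d$.
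\end{thm}

\begin{proof}
Take $R$ from Theorem \ref{thm:similarity}. Let $P_1$ and $P_2$ be the spectral projections of $|R|$ and $|(R^{-1})^*|$ for the interval $[0,2]$. Chebyshev's inequality gives $\tau(1-P_i)\le3\cdot4^{-N}$ for $i=1,2$. Hence $P:=P_1\wedge P_2$ has the required trace. Also $\|RP\|\le2$ and $\|PR^{-1}\|\le2$, so the first assertion follows from
\[
P\,\Phi(T)P=(PR^{-1})\big(R\,\Phi(T)R^{-1}\big)(RP).
\]

The map $f\mapsto Rf(T)R^{-1}$ is a unital homomorphism of the polydisk algebra with completely bounded norm at most $K_{d,N}$. By Paulsen's similarity theorem \cite[Chapter 9]{pau02}, it becomes completely contractive after conjugation by some invertible $Y\in\mathcal L(\mcH)$ with $\|Y\|\|Y^{-1}\|\le K_{d,N}$. Arveson's dilation theorem \cite[Chapter 7]{pau02} then provides commuting unitaries $U_j$ on a space $\mathcal K$ and an isometry $J:\mcH\to\mathcal K$ with
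\[
YRT^\beta R^{-1}Y^{-1}=J^*U^\beta J .
\]
Set $J_2:=JYRP$ and $J_1^*:=PR^{-1}Y^{-1}J^*$.
\end{proof}

\subsection{The Size of the Constants}

Applying the proof of Theorem \ref{thm:tracial} directly to Theorem \ref{thm:general} gives an inequality with operator coefficients. Namely, if $S_1,\dots,S_r\in\M$ are commuting contractions and $F$ is an $S$-polynomial with coefficients in $\M$, then
\begin{equation}\label{eqn:coefficients}
\|F(S)\|_q\le2(250rq)^r\|F\|_\infty .
\end{equation}
For each $r$, the order $q^r$ in \eqref{eqn:coefficients} is sharp. The following example is of Foguel--Hankel type, as are the related examples in \cite{har25}.

\begin{ex}\label{ex:sharp}
Fix $\nu\ge2$. Take a Hilbert space of dimension $n=\nu(\nu+1)$ with orthonormal basis
\[
x_{t,s}\quad(1\le t\le s\le\nu),\qquad y_{u,s}\quad(1\le s\le u\le\nu).
\]
Let $S$ increase the index $s$ by one, with value zero when the new index is out of range. For $t\le u$, let $X_{u,t}$ send $x_{t,s}$ to $y_{u,s}$ when $t\le s\le u$, and let it annihilate all other basis vectors. Then $X_{u,t}$ commutes with $S$. Define
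\[
F(\lambda):=\sum_{t\le u}\frac{\lambda^{u-t}}{u-t+1}X_{u,t}.
\]
The operator $F(\lambda)$ preserves the index $s$, and for fixed $s$ its matrix is $(\lambda^{u-t}/(u-t+1))_{t\le s\le u}$. For $\lambda\in\T$, this is a section of the Hilbert matrix multiplied by diagonal unitaries. Hence $\|F\|_\infty\le\pi$. On the other hand,
\[
F(S)x_{t,t}=\sum_{u\ge t}\frac{y_{u,u}}{u-t+1}.
\]
Pairing $F(S)\sum_tx_{t,t}$ with $\sum_uy_{u,u}$ shows that $\|F(S)\|\ge\log\nu-1$.

Now take $\nu=\lceil e^{2q}\rceil$. Then $n\le8e^{4q}$, and so
\[
\|F(S)\|_q\ge n^{-1/q}\|F(S)\|\ge\frac{q}{8e^4}.
\]
Taking the $r$-fold tensor product, with one variable for each factor, we see that the constant in \eqref{eqn:coefficients} is at least $(q/(8\pi e^4))^r$.
\end{ex}

The dependence on $d$ in Theorem \ref{thm:tracial} cannot be removed for any $q$.

\begin{ex}
Let $\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_k$ be an orthonormal basis of $\C^{2k}$. On the exterior algebra, which has dimension $4^k$, let $T_{ij}$ be multiplication by $\xi_i\wedge\eta_j$. These are $d=k^2$ commuting contractions. For $f(z)=\det(z_{ij})$, Hadamard's inequality gives $\|f\|_\infty\le k^{k/2}$. All $k!$ terms of the determinant contribute equally to $f(T)1$, so
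\[
f(T)1=k!\,\xi_1\wedge\eta_1\wedge\dots\wedge\xi_k\wedge\eta_k .
\]
Therefore $\|f(T)\|_q\ge4^{-k}k!\ge(\sqrt k/(4e))^k\|f\|_\infty$ for every $q\ge1$.
\end{ex}

These examples do not determine the best constants for scalar polynomials.

\begin{question}
Is the order $q^{d-2}$ in Theorem \ref{thm:tracial} sharp for each fixed $d\ge3$? For fixed $q$, how does the best constant grow with $d$?
\end{question}

\section{Applications}\label{sect:applications}

\subsection{Agler Decompositions on Finite Sets}

A projection in the $n\times n$ matrices with normalized trace less than $1/n$ is zero. For $n\ge2$ and $N=\lceil\log_2n\rceil+1$, we have $6\cdot4^{-N}<1/n$ and $N\le3\log_2n$. So in this case the projection in Theorem \ref{thm:corner} is the identity. Consequently, commuting strictly contractive $n\times n$ matrices satisfy
\begin{equation}\label{eqn:matrices}
\|\Phi(T)\|\le C_{d,n}:=4\big(375(d-2)\log_2n\big)^{d-2}
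\end{equation}
for all $\Phi\in\SD$. Agler's separation argument \cite{ag90} converts this into a decomposition for an arbitrary Schur function.

\begin{cor}\label{cor:finite}
Let $d\ge3$, let $\Omega\subset\D^d$ consist of $n\ge2$ points, and let $\Phi\in\mathcal S_d(\C,\C)$. There are positive kernels $K_1,\dots,K_d$ on $\Omega$ such that
\[
C_{d,n}^2-\Phi(z)\overline{\Phi(w)}=\sum_{j=1}^d(1-z_j\bar w_j)K_j(z,w)\qquad\text{for all }z,w\in\Omega.
\]
\end{cor}

\begin{proof}
The kernels of the form on the right make up a convex cone in the space of Hermitian kernels on $\Omega$. The cone is closed, since the diagonal of such a sum bounds the diagonal of each $K_j$. It contains every positive kernel $K$, since $K(z,w)/(1-z_1\bar w_1)$ is positive.

Suppose the kernel on the left is not in the cone. Then some real linear functional $\omega$ is nonnegative on the cone and negative on that kernel. Extend $\omega$ complex linearly. The formula
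\[
\ip{g}{h}:=\omega\big(g(z)\overline{h(w)}\big)
\]
defines a semi-inner product on the functions on $\Omega$, for which $\|z_jg\|\le\|g\|$ and $\|\Phi\|>C_{d,n}\|1\|$.

After we divide out the null vectors, multiplication by the coordinates gives commuting contractions $T_j$ on a space of dimension at most $n$. Adding zero blocks if necessary, we may apply \eqref{eqn:matrices} to $\rho T$ for $\rho<1$. Since $\Phi(\rho T)$ is multiplication by $\Phi(\rho z)$, letting $\rho\uparrow1$ gives $\|\Phi\|\le C_{d,n}\|1\|$, a contradiction.
\end{proof}

By the lurking isometry argument \cite{bt98}, it follows that $\Phi/C_{d,n}$ agrees on $\Omega$ with a function that has a transfer function realization.

\subsection{The Functional Calculus}

Recall that a contraction is \emph{completely non-unitary} if it has no nonzero reducing subspace on which it is unitary. In a finite algebra, the powers of such a contraction tend to zero. We include the short proof.

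\begin{lem}\label{lem:stable}
If $S\in\M$ is a completely non-unitary contraction, then $\|S^n\|_q\to0$ for every $q<\infty$.
\end{lem}

\begin{proof}
Let $A$ and $A_*$ be the strong limits of $S^{*n}S^n$ and $S^nS^{*n}$. Since $\tau(S^{*n}S^nS^mS^{*m})=\|S^{n+m}\|_2^2$, we have
\[
\tau(AA_*)=\tau(A)=\tau(A_*)=\lim_{n\to\infty}\|S^n\|_2^2 .
\]
As $0\le A,A_*\le1$ and $\tau$ is faithful, it follows that $(1-A_*)A=0$ and $(1-A)A_*=0$. So each $x$ in the range of $A$ satisfies $A_*x=x$, and then also $Ax=x$. This means that $\|S^nx\|=\|S^{*n}x\|=\|x\|$ for all $n$. Such vectors form the unitary part of $S$ \cite[Theorem I.3.2]{snf}, and hence $A=0$.

This proves the case $q=2$. The other cases follow because $\|S^n\|\le1$.
\end{proof}

\begin{thm}\label{thm:calculus}
Let $d\ge3$, and let $T_1,\dots,T_d\in\M$ be commuting completely non-unitary contractions. For every $f\in H^\infty(\D^d)$, the limit
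\[
f(T):=\lim_{\rho\uparrow1}f(\rho T)
\]
exists in $L^q(\M)$ for all $q<\infty$ and satisfies the bound in Theorem \ref{thm:tracial}. The map $f\mapsto f(T)$ is an algebra homomorphism into $\bigcap_{q<\infty}L^q(\M)$. If a bounded sequence $f_n$ converges to $f$ pointwise on $\D^d$, then $f_n(T)\to f(T)$ in each $L^q(\M)$.
\end{thm}

\begin{proof}
Let $g\in H^\infty(\D^d)$ and $M\ge1$. Let $\Pi_j$ denote convolution in the $j$-th variable with the de la Vall\'ee Poussin kernel of order $M$. Then
\[
g=\Pi_d\cdots\Pi_1g+\sum_{j=1}^dz_j^Mg_j,\qquad z_j^Mg_j:=(1-\Pi_j)\Pi_{j-1}\cdots\Pi_1g,
\]
where each $g_j$ is holomorphic and $\|g_j\|_\infty\le4\cdot3^{j-1}\|g\|_\infty$. Apply H\"older's inequality to $(\rho T_j)^Mg_j(\rho T)$, and apply Theorem \ref{thm:tracial} to $g_j$ with exponent $2q$. For a constant $C$ depending only on $d$ and $q$, this gives
\[
\sup_{0<\rho<1}\|g(\rho T)\|_q\le\sum_{\beta\in\{0,\dots,2M\}^d}|\widehat g(\beta)|+C\|g\|_\infty\sum_{j=1}^d\|T_j^M\|_{2q}.
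\]
By Lemma \ref{lem:stable}, the last sum tends to zero as $M\to\infty$. Therefore the left side tends to zero along any bounded sequence of functions $g$ whose Taylor coefficients all tend to zero.

For $\rho<\rho'<1$ we have $f(\rho'T)-f(\rho T)=g(\rho'T)$, where $g(z)=f(z)-f(\rho z/\rho')$. The Taylor coefficients of $g$ tend to zero as $\rho\uparrow1$, so the limit defining $f(T)$ exists. Taking $g=f_n-f$ proves the continuity statement. The norm bound passes to the limit, and so does multiplicativity, by H\"older's inequality.
\end{proof}

\section{Appendix: Geometric Means}

For positive invertible operators $A$ and $B$, the \emph{geometric mean} is
\[
A\#B:=B^{1/2}\big(B^{-1/2}AB^{-1/2}\big)^{1/2}B^{1/2}.
\]
It is positive and invertible, and it lies in the $C^*$-algebra generated by $A$ and $B$. The following facts are due to Pusz--Woronowicz \cite{pw75} and Ando \cite{and79}.

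\begin{lem}\label{lem:mean}
Let $G=A\#B$.
\begin{itemize}
\item[$(a)$] $G$ is the unique positive solution of $GB^{-1}G=A$.
\item[$(b)$] If $c>0$, $X^*AX\le c^2A$ and $X^*BX\le c^2B$, then $X^*GX\le c^2G$. Equivalently, $\|G^{1/2}XG^{-1/2}\|\le c$.
\end{itemize}
\end{lem}

\begin{proof}
The equation in $(a)$ can be rewritten as $(B^{-1/2}GB^{-1/2})^2=B^{-1/2}AB^{-1/2}$, and positive square roots are unique.

For $(b)$, set $H:=c^{-2}X^*GX$. By $(a)$ and the Schur complement criterion, the matrix $\begin{bmatrix}A&G\\G&B\end{bmatrix}$ is positive. Conjugating it by $c^{-1}(X\oplus X)$ and using the hypotheses, we find that
\[
\begin{bmatrix}A&H\\H&B\end{bmatrix}\ge0 .
\]
Thus $HB^{-1}H\le A$, or equivalently $(B^{-1/2}HB^{-1/2})^2\le B^{-1/2}AB^{-1/2}$. Since the square root is operator monotone, $H\le G$.
\end{proof}

\end{document}
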